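\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\ol}[1]{\overline{#1}\,}

\begin{document}

\title[$\Z$-graded rings as Cuntz--Pimsner rings: a direct proof]{$\Z$-graded rings as Cuntz--Pimsner rings:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Clark, Fletcher, Hazrat and Li recognises certain $\Z$-graded rings as Cuntz--Pimsner rings. Its proof depends on the Graded Uniqueness Theorem of Carlsen and Ortega. In this paper, we prove it under the same hypotheses directly from the defining relations, using one induction on the length of a monomial. As an application, we obtain a short proof of the Graded Uniqueness Theorem itself.
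\end{abstract}

\maketitle

\section{Introduction}

In \cite{CO11}, Carlsen and Ortega carried the $C^*$-algebraic construction of Pimsner \cite{Pimsner} and Katsura \cite{Katsura} over to ring theory. Starting from a ring $R$ and two $R$-bimodules with an $R$-valued pairing, they built a $\Z$-graded ring, called the Cuntz--Pimsner ring. Leavitt path algebras, crossed products by automorphisms and corner skew Laurent polynomial rings all arise in this way.

Clark, Fletcher, Hazrat and Li \cite{CFHL} worked in the opposite direction. They begin with a $\Z$-graded ring $A$, a subring $R\subseteq A_0$, and subgroups $I\subseteq A_1$ and $J\subseteq A_{-1}$. Their main result \cite[Theorem~3.1]{CFHL} gives four conditions under which $R$, $I$ and $J$ generate a copy of the associated Cuntz--Pimsner ring. It covers the examples above and many Steinberg algebras, and L\"annstr\"om \cite{Lannstrom} used it to study the gradings of Cuntz--Pimsner rings. The proof in \cite{CFHL}, which is the only one we know of, combines a calculation of the ideal $R\cap IJ$ with the following results:
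\begin{enumerate}[(i)]
\item the construction of representations of the finite rank operators, and the resulting universal property \cite[Proposition~3.11 and Theorem~3.18]{CO11};
\item a criterion for the Cuntz--Pimsner ring to exist \cite[Lemma~5.2]{CO11};
\item the Graded Uniqueness Theorem \cite[Corollary~5.4]{CO11}.
\end{enumerate}
The difficulty lies in (iii). Carlsen and Ortega reach it by building an explicit model of the Toeplitz ring from tensor powers of the bimodules \cite[\S1]{CO11}, classifying the graded injective representations \cite[\S3]{CO11}, and then applying that classification \cite[\S\S4--5]{CO11}.

Our goal is to prove the theorem (Theorem~\ref{main}) from the definitions alone. None of (i)--(iii) is used, and no tensor powers, model of the Toeplitz ring or classification of representations appear. Their place is taken by one elementary fact, Lemma~\ref{key}: in the rings under consideration, every nonzero graded ideal meets $R+IJ$ nontrivially. The natural map from the Cuntz--Pimsner ring to $A$ is injective on the corresponding subgroup, because each equation $r=\sum_l i_lj_l$ that holds in $A$ is one of the defining relations. So it is injective everywhere.

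Several ideas come from earlier work. The ideal $R\cap IJ$, and the way Conditions (3) and (4) are used, are from \cite{CFHL}. The observation that faithful ideals annihilate the kernel of the left action is the one behind \cite[Lemma~5.2]{CO11}. For $C^*$-algebras, the controlling role of the analogue of $R+IJ$ goes back to Katsura's analysis of cores \cite{Katsura}. The argument closest to Lemma~\ref{key} is Kakariadis's proof of the gauge-invariant uniqueness theorem \cite{Kakariadis}, and the device of compressing a kernel element of minimal length is taken from there. He reduces to degree zero using the gauge action, shows by a limit argument in the target algebra that the constant term lies in the covariance ideal, and then compresses. We compress first, which replaces his middle step by the identity \eqref{identity}. We treat nonzero degrees by multiplying on one side, as in the Reduction Theorem for Leavitt path algebras \cite[\S2.2]{AAS}.

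Section~\ref{prelim} contains the definitions and Section~\ref{proof} the proof. There we also show that Condition (4) can be omitted when $IJ\subseteq R$ (Corollary~\ref{cor}). In Section~\ref{application}, which is not needed for the main theorem, we deduce (iii) from the same lemma.

\section{Preliminaries: generators and relations}
\label{prelim}

In this section, we fix notation and recall the definitions of \cite{CO11}. Rings need not have a unit, and ideals are two-sided. For subsets $X$ and $Y$ of a ring, $XY$ is the additive group generated by the products $xy$. For an ideal $N$ of a ring $R$, we put $N^\perp:=\{r\in R: rN=Nr=0\}$. An ideal of a $\Z$-graded ring is \emph{graded} if it contains the homogeneous components of its elements. Kernels of graded homomorphisms are graded ideals.

An \emph{$R$-system} $(P,Q,\psi)$ consists of $R$-bimodules $P$ and $Q$ and a bimodule homomorphism $\psi:P\otimes_RQ\to R$. For $p\in P$, $q\in Q$ and $r\in R$, define maps $\theta_{q,p},\Delta(r):Q\to Q$ and $\theta_{p,q}:P\to P$ by
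\[
\theta_{q,p}(q'):=q\,\psi(p\otimes q'),\qquad
\Delta(r)(q'):=rq',\qquad
\theta_{p,q}(p'):=\psi(p'\otimes q)\,p.
\]
Let $\FF_P(Q)$ and $\FF_Q(P)$ be the sets of finite sums of maps $\theta_{q,p}$ and $\theta_{p,q}$, respectively. \emph{Condition} (FS) asks that each finite subset of $Q$ be fixed pointwise by some element of $\FF_P(Q)$, and each finite subset of $P$ by some element of $\FF_Q(P)$.

An ideal $K$ of $R$ is \emph{$\psi$-compatible} if $\Delta(K)\subseteq\FF_P(Q)$, and \emph{faithful} if $K\cap\ker\Delta=0$. A faithful $\psi$-compatible ideal is \emph{uniquely maximal} if it contains all the others.

The \emph{Toeplitz ring} of $(P,Q,\psi)$ has a generator $\ol x$ for each $x$ in the disjoint union $R\sqcup Q\sqcup P$. The relations say that $x\mapsto\ol x$ is additive on each of $R$, $Q$ and $P$, and that
\begin{equation}\label{T}
\ol r\ol x=\ol{rx},\qquad \ol x\ol r=\ol{xr},\qquad \ol p\ol q=\ol{\psi(p\otimes q)}
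\end{equation}
for $r\in R$, $p\in P$, $q\in Q$ and $x\in R\sqcup Q\sqcup P$. These are the axioms for a covariant representation \cite[Definition~1.2]{CO11}, so this presentation just restates the universal property that characterises the Toeplitz ring in \cite{CO11,CFHL}.

Suppose that (FS) holds and that $R$ has a uniquely maximal faithful $\psi$-compatible ideal $K$. The \emph{Cuntz--Pimsner ring} $\OO_{(P,Q,\psi)}$ is then defined by imposing the further relations
\begin{equation}\label{CP}
\ol r=\sum_l\ol{q_l}\ol{p_l}\qquad\text{whenever } r\in K\text{ and }\Delta(r)=\sum_l\theta_{q_l,p_l}.
\end{equation}
(In \cite{CO11,CFHL} the sum $\sum_l\ol{q_l}\ol{p_l}$ is written $\pi(\Delta(r))$, where $\pi$ is the homomorphism with $\pi(\theta_{q,p})=\ol q\ol p$.) Give the generators from $R$, $Q$ and $P$ the degrees $0$, $1$ and $-1$. All the relations are then homogeneous, and this defines the usual $\Z$-grading of $\OO_{(P,Q,\psi)}$.

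Write $\ol R$, $\ol Q$ and $\ol P$ for the images of $R$, $Q$ and $P$ in $\OO_{(P,Q,\psi)}$. By \eqref{T}, we have $(\ol q\ol p)\ol{q'}=\ol{\theta_{q,p}(q')}$ and $\ol{p'}(\ol q\ol p)=\ol{\theta_{p,q}(p')}$. Hence (FS) gives the following:
\begin{equation}\label{units}
\begin{gathered}
\text{each finite subset of $\ol Q$ has a left unit in $\ol Q\ol P$,}\\
\text{and each finite subset of $\ol P$ has a right unit in $\ol Q\ol P$.}
\end{gathered}
\end{equation}
Here a \emph{left unit} for a set $X$ means an element $a$, not necessarily idempotent, with $ax=x$ for all $x\in X$. Right units are defined symmetrically.

\section{$\Z$-graded rings as Cuntz--Pimsner rings}
\label{proof}

We now state the theorem of \cite{CFHL}, keeping its numbering of the conditions. For subsets $X$ and $I$ of a ring, let $\ann_X(I):=\{x\in X:xI=0\}$.

\begin{thm}[{\cite[Theorem~3.1]{CFHL}}]\label{main}
Suppose that $A$ is a $\Z$-graded ring, and that a subring $R\subseteq A_0$ and additive subgroups $I\subseteq A_1$ and $J\subseteq A_{-1}$ satisfy the following conditions:
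\begin{enumerate}[\upshape(1)]
\item $RI+IR\subseteq I$, $RJ+JR\subseteq J$ and $JI\subseteq R$;

\medskip

\item each finite subset of $I$ has a left unit in $IJ$, and each finite subset of $J$ has a right unit in $IJ$;

\medskip

\item if $r\in\ann_R(I)^\perp$ and $a\in IJ$ satisfy $r-a\in\ann_{A_0}(I)$, then $a\in R$;

\medskip

\item $\ann_R(I)\cap\ann_R(I)^\perp=0$.
\end{enumerate}
Then $\psi(j\otimes i):=ji$ defines an $R$-system $(J,I,\psi)$. Its Cuntz--Pimsner ring $\OO_{(J,I,\psi)}$ exists, and is graded isomorphic to the subring of $A$ generated by $R$, $I$ and $J$.
\end{thm}

Injectivity will come from the next lemma, which makes no reference to Cuntz--Pimsner rings.

\begin{lemma}\label{key}
Let $B$ be a $\Z$-graded ring generated by a subring $R\subseteq B_0$ and additive subgroups $I\subseteq B_1$ and $J\subseteq B_{-1}$ that satisfy Conditions \textup{(1)} and \textup{(2)}. If $H$ is a graded ideal of $B$ with $H\cap(R+IJ)=0$, then $H=0$.
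\end{lemma}

\begin{proof}
By a \emph{monomial} we mean an element of $R$, of length and degree $0$, or a product $i_1\cdots i_mj_1\cdots j_n$ with $i_k\in I$ and $j_k\in J$, of length $m+n\geq1$ and degree $m-n$. By Condition (1), a factor $ji$ in a product lies in $R$, and a factor from $R$ can be absorbed by a neighbour. So every element of $B$ is a sum of monomials. For the same reason, a monomial with $m\geq1$ becomes shorter when multiplied on the left by $j\in J$, and one with $n\geq1$ becomes shorter when multiplied on the right by $i\in I$.

Suppose that $H\neq0$. Choose a nonzero homogeneous $x\in H$ that is a sum of monomials of length at most $\ell$, with $\ell$ as small as possible. Then $\ell\geq1$, since $H\cap R=0$. We may assume that all these monomials have the same degree $d$ as $x$.

If $d>0$, every monomial begins with a factor from $I$, so $Jx=0$ by minimality. A left unit $a\in IJ$ for these first factors gives $x=ax\in IJx=0$. If $d<0$, then symmetrically $xI=0$ and $x\in xIJ=0$.

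If $d=0$, write $x=r+y$, where $r\in R$ and $y$ is a sum of monomials that begin in $I$ and end in $J$. Since $JrI\subseteq R$, minimality gives $JxI=0$. By Condition (2), there are $a,b\in IJ$ with $ay=y=yb$. Then $axb\in I(JxI)J=0$, and so
\begin{equation}\label{identity}
x=x-axb=r-arb.
\end{equation}
Since $arb\in IJ$ by Condition (1), we get $x\in H\cap(R+IJ)=0$. In every case $x=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Condition (1) and associativity, $(J,I,\psi)$ is an $R$-system. The map $\theta_{i,j}$ is left multiplication by $ij$ on $I$, and $\theta_{j,i}$ is right multiplication by $ij$ on $J$. Hence Condition (2) is (FS), and for $r\in R$,
\begin{equation}\label{dictionary}
\Delta(r)=\sum_l\theta_{i_l,j_l}\iff\Big(r-\sum_li_lj_l\Big)I=0.
\end{equation}
Moreover, Condition (2) gives $c\in cIJ$ for each $c\in IJ$, so
\begin{equation}\label{faithful}
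c\in IJ\text{ and }cI=0\ \Longrightarrow\ c=0.
\end{equation}

Put $K:=R\cap IJ$ and $N:=\ann_R(I)=\ker\Delta$. Both are ideals of $R$ by Condition (1). The ideal $K$ is $\psi$-compatible by \eqref{dictionary} and faithful by \eqref{faithful}. Let $L$ be any faithful $\psi$-compatible ideal. Then $LN+NL\subseteq L\cap N=0$, so $L\subseteq N^\perp$. In particular, $K\subseteq N^\perp$. Given $r\in L$, use \eqref{dictionary} to find $a\in IJ$ with $(r-a)I=0$. Condition (3) puts $a$ in $K$, so $r-a\in N\cap N^\perp$, and Condition (4) gives $r=a\in K$. Thus $K$ is uniquely maximal, and $\OO_{(J,I,\psi)}$ exists.

By \eqref{dictionary}, \eqref{faithful} and the definition of $K$, the relations \eqref{CP} for this system are exactly
\begin{equation}\label{CPA}
\ol r=\sum_l\ol{i_l}\ol{j_l}\qquad\text{whenever } r\in R\text{ and }r=\sum_li_lj_l\text{ in }A.
\end{equation}
So all the defining relations hold in $A$ once the bars are removed. Hence $\ol x\mapsto x$ defines a graded homomorphism $\eta:\OO_{(J,I,\psi)}\to A$, whose image is the subring generated by $R$, $I$ and $J$. Now \eqref{CPA} says precisely that $\ker\eta\cap(\ol R+\ol I\ol J)=0$. By \eqref{T} and \eqref{units}, the generating sets $\ol R$, $\ol I$ and $\ol J$ of $\OO_{(J,I,\psi)}$ satisfy Conditions (1) and (2). Lemma~\ref{key} therefore gives $\ker\eta=0$.
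\end{proof}

When $IJ\subseteq R$, Condition (3) is automatic, as noted in \cite{CFHL}. Condition (4) can still fail, for instance if $A=\Z[t,t^{-1}]\times M$, where $M\neq0$ has zero multiplication and degree $0$, and $(R,I,J)=(A_0,A_1,A_{-1})$. However, it is no longer needed.

\begin{cor}\label{cor}
If Conditions \textup{(1)} and \textup{(2)} hold and $IJ\subseteq R$, then the conclusion of Theorem~\ref{main} holds.
\end{cor}

\begin{proof}
Conditions (3) and (4) were used only to show that $r=a$ whenever $r\in L$, $a\in IJ$ and $(r-a)I=0$. Choose $b\in IJ\subseteq R$ with $ab=a$. Then $(r-a)b=0$, so $a=rb\in L$. Hence $r-a\in L\cap N=0$.
\end{proof}

Taking $(R,I,J)=(A_0,A_1,A_{-1})$ shows that \cite[Corollary~3.2]{CFHL} remains true without its hypothesis on $\ann_{A_0}(A_1)$.

\section{Application to the Graded Uniqueness Theorem}
\label{application}

We finish by deriving from Lemma~\ref{key} the result on which the original proof of Theorem~\ref{main} depends. The ideal $L$ below is the algebraic counterpart of Katsura's ideal $I'_{(\pi,t)}$ (see \cite{Katsura,Kakariadis}).

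\begin{thm}[{\cite[Corollary~5.4]{CO11}}]
Suppose that the $R$-system $(P,Q,\psi)$ satisfies \textup{(FS)} and that $R$ has a uniquely maximal faithful $\psi$-compatible ideal $K$. A graded homomorphism $\eta$ from $\OO_{(P,Q,\psi)}$ to a $\Z$-graded ring is injective provided that $\eta(\ol r)\neq0$ for all nonzero $r\in R$.
\end{thm}

\begin{proof}
Put $H:=\ker\eta$. If $q\in Q$ and $\ol q\in H$, then $\ol{\psi(p\otimes q)}=\ol p\ol q\in H$ for all $p\in P$. So $\psi(p\otimes q)=0$ for all $p$, and $q=0$ by (FS). Multiplying on the right by each element of $\ol Q$, we deduce that
\begin{equation}\label{kernel}
\ol r-\sum_l\ol{q_l}\ol{p_l}\in H\ \Longrightarrow\ \Delta(r)=\sum_l\theta_{q_l,p_l}.
\end{equation}
Thus the ideal $L:=\{r\in R:\ol r\in H+\ol Q\ol P\}$ of $R$ is $\psi$-compatible.

To see that $L$ is faithful, let $r\in L\cap\ker\Delta$. Choose $a\in\ol Q\ol P$ with $\ol r-a\in H$, and use \eqref{units} to choose $b\in\ol Q\ol P$ with $ab=a$. Since $\ol rb=0$, we have $a=(a-\ol r)b\in H$. Hence $\ol r\in H$, and $r=0$.

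It follows that $L\subseteq K$. Now \eqref{kernel} and \eqref{CP} give $H\cap(\ol R+\ol Q\ol P)=0$. By \eqref{T} and \eqref{units}, Lemma~\ref{key} applies to $\ol R$, $\ol Q$ and $\ol P$, and so $H=0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Mathematics 2191, Springer, 2017.

\bibitem{CO11} T. M. Carlsen and E. Ortega, \emph{Algebraic Cuntz--Pimsner rings}, Proc. Lond. Math. Soc. (3) \textbf{103} (2011), 601--653. arXiv:0810.3254.

\bibitem{CFHL} L. O. Clark, J. Fletcher, R. Hazrat and H. Li, \emph{$\Z$-graded rings as Cuntz--Pimsner rings}, arXiv:1808.10114 (2018).

\bibitem{Kakariadis} E. T. A. Kakariadis, \emph{A note on the gauge invariant uniqueness theorem for $C^*$-correspondences}, Israel J. Math. \textbf{215} (2016), 513--521. arXiv:1404.2569.

\bibitem{Katsura} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

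\bibitem{Lannstrom} D. L\"annstr\"om, \emph{The graded structure of algebraic Cuntz--Pimsner rings}, arXiv:1903.11855 (2019).

\bibitem{Pimsner} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\Z$}, in: Free probability theory, Fields Inst. Commun. 12, Amer. Math. Soc., 1997, 189--212.

\end{thebibliography}

\end{document}
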